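\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}
\newtheorem{prob}[lem]{Problem}

\newcommand\bbZ{\mathbb{Z}}
\newcommand\setm{\setminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand\emptyset{\varnothing}

\begin{document}

\title[Bouchet's conjecture away from three- and four-edge cuts]{Bouchet's Conjecture\\ Away from Three- and Four-Edge Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouchet conjectured that a signed graph with a nowhere-zero integral flow has one whose absolute values are at most $5$. The best general theorem allows all values up to $7$. We show that the value $6$ is never needed, and that the value $7$ is needed, at worst, on the edges that leave a \emph{prime} set of nodes. Such a set is unbalanced, is cut off by three or four edges, and contains no part that is cut off by fewer. Bouchet's conjecture follows for signed graphs without prime sets, however many bridges and two-edge cuts they have. This class contains the cyclically $5$-edge-connected cubic signed graphs, and also the necklaces of digons that show the conjectured bound to be best possible. The full conjecture remains open.
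\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{nowhere-zero $k$-flow} on a signed graph $\Sigma$ assigns to the edges integers of absolute value between $1$ and $k-1$ that are conserved at every node. A positive edge carries its value from one end to the other, while a negative edge emits it at both ends or absorbs it at both. We call $\Sigma$ \emph{flow-admissible} if it has such a flow for some $k$. Beck and Zaslavsky \cite{BZ} proved that the number $\phi_\Sigma(k)$ of nowhere-zero $k$-flows is a quasipolynomial in $k$. The main open question about this function is where it becomes positive. Bouchet \cite{Bouchet} conjectured in 1983 that $\phi_\Sigma(6)>0$ for every flow-admissible $\Sigma$, which would extend Seymour's $6$-flow theorem \cite{Seymour} to signed graphs.

Bouchet proved this with $216$ in place of $6$. The bound has since been lowered to $30$ by Z\'yka \cite{Zyka}, to $11$ by DeVos, Li, Lu, Luo, Zhang, and Zhang \cite{DLLLZZ}, to $9$ by Han, Li, Luo, and Zhou \cite{HLLZ}, and recently to $8$ by Echeverr\'ia and Henderschedt \cite{EH}, who build on the $3$-edge-connected case \cite{DNS}. The conjecture itself is known for series-parallel graphs \cite{KR}, for signed graphs without long barbells \cite{LLSSZ}, and, by a theorem of Nurse \cite{Nurse}, for cyclically $5$-edge-connected cubic graphs. Small edge cuts are the obstacle to going further.

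Here we remove the part of the obstacle that comes from cuts of one or two edges. Every flow-admissible signed graph has a flow with absolute values in $\{1,2,3,4,5,7\}$, and after a routine reduction the value $7$ occurs only on certain cuts of three or four edges (Theorem \ref{T:main}). This strengthens the $8$-flow theorem. It also proves Bouchet's conjecture for a class of signed graphs that is subject to no connectivity assumption and on which $6$ is the exact bound (Corollary \ref{C:six} and Example \ref{X:necklace}). We fall short of the whole conjecture, and we do not lower the general bound from $8$ to $7$.

Three ideas are borrowed. The modular flows come from \cite{DLLLZZ}, and we extend them over connected subgraphs as is done there and in \cite{Seymour}. Lifting a $\bbZ_6$-flow by matching theory is Nurse's method \cite{Nurse}. Cutting the graph into minimal pieces with at most two outgoing edges, and lifting on each part by Tutte's factor theorem with values as large as $7$, is the plan of \cite{EH}; our Lemma \ref{L:lift} refines their computation. In \cite{EH} a piece is made flexible by giving one of its two edges the value $\pm6$. We instead make both edges odd, with exactly one divisible by $3$. This couples the pieces along closed trails, and Lemmas \ref{L:piece} and \ref{L:fed}, together with the choice of trails in Section \ref{sg}, show that all the resulting conditions can be met at once.

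\section{The method of lifting}

Signed graphs are finite and may have loops and multiple edges. The halfedges of \cite{BZ} need no separate treatment, since a halfedge can be replaced by a link to a new node that carries a negative loop. A subgraph is \emph{balanced} if all its circles are positive. A node set $X\subseteq V$ is called connected, bridgeless, or balanced if the induced subgraph $\Sigma[X]$ is so. We write $\delta(X)$ for the set of edges with exactly one end in $X$, and $d(X):=|\delta(X)|$. The ends in $X$ of these edges are the \emph{terminals} of $X$.

We record a flow by its outflow at each edge end. Thus a \emph{flow on $X$}, with values in an abelian group, is a function $f$ on the edge ends at nodes of $X$ such that
\begin{itemize}
\item the values at each node of $X$ sum to zero, and
\item the two ends of an edge of $\Sigma[X]$ have opposite values if the edge is positive and equal values if it is negative.
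\end{itemize}
For $X=V$ this is the usual notion. Switching a node negates the values at that node and the signs of the links there. A connected balanced subgraph can be switched to be all positive.

A set $Y$ is \emph{thick} if $d(Y')\geq3$ for every nonempty $Y'\subseteq Y$. A set $Y$ is \emph{prime} if
\begin{enumerate}[(P1)]
\item $Y$ is thick, connected, and unbalanced, and $d(Y)\leq4$; and
\item $U\setm Y$ is unbalanced for every $U\supseteq Y$ with $d(U)\leq2$, including $U=V$.
\end{enumerate}

\subsection{Modular flows}
An element of $\bbZ_6$ is determined by its parity and its residue modulo $3$. In particular, odd elements are nonzero.

\begin{thm}[{\cite[Theorem 1.3]{DLLLZZ}}]\label{T:z6}
A flow-admissible signed graph has a nowhere-zero $\bbZ_6$-flow in which an even number of negative edges have odd values.
\end{thm}

\begin{lem}\label{L:thick}
A thick set $Y$ has a nowhere-zero $\bbZ_6$-flow whose terminal values are all even. The value at any one terminal may be prescribed to be $2$ or $-2$.
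\end{lem}

\begin{proof}
As in \cite{EH}, extend each terminal to a link that ends at a new node with a negative loop. By thickness, if any one edge of the resulting signed graph is deleted, every component still contains one of these loops. Hence this graph is flow-admissible, by Bouchet's criterion \cite{Bouchet}. Apply Theorem \ref{T:z6}. The value of a new link is twice that of its loop, up to sign. For the last statement, negate the flow if necessary.
\end{proof}

\begin{lem}\label{L:fill}
Let $D$ be a connected subgraph. Suppose that values in $\bbZ_6$ are given at all edge ends at nodes of $D$, except the ends of edges of $D$, and that the number of odd values at each node $v$ is congruent to $\deg_D(v)$ modulo $2$. Suppose also that $D$ is unbalanced, or that $D$ is all positive and the given values sum to $0$ modulo $3$. Then the edges of $D$ can be given odd values so that the sum at each node of $D$ is zero.
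\end{lem}

\begin{proof}
The sums vanish modulo $2$ by hypothesis. To solve modulo $3$, switch so that a spanning tree of $D$ is positive. Give residue $0$ to the other edges of $D$, except for one negative edge when $D$ is unbalanced. A residue $x$ on that edge adds $2x$ to the total, so we can make the total $0$. Now determine the residues on the tree, starting from its leaves.
\end{proof}

We call this \emph{filling} $D$. When we fill $D$, any edge outside $D$ that joins nodes of $D$ and has no value yet receives the value $\pm2$.

\subsection{Parity}
Let $\psi$ be a $\bbZ_6$-flow on $X$, and choose an integer $b(\epsilon)\equiv\psi(\epsilon)$ for each terminal $\epsilon$. Represent the value of each negative edge $e$ of $\Sigma[X]$ by an integer $\tilde\psi(e)$. Summing over the nodes shows that
\begin{equation}\label{E:parity}
\sum_{\epsilon} b(\epsilon)+2\sum_{e\text{ negative}}\tilde\psi(e)
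\end{equation}
is a multiple of $6$. Its class modulo $12$ does not depend on the representatives $\tilde\psi(e)$. We say that $(\psi,b)$ is \emph{even} if this class is $0$, and \emph{odd} otherwise. Changing one $b(\epsilon)$ by $6$ changes the parity. The flow in Theorem \ref{T:z6} is even.

\begin{lem}\label{L:toggle}
Let $\psi$ be a nowhere-zero $\bbZ_6$-flow on $X$ with exactly one terminal value that is nonzero modulo $3$. Then there is a nowhere-zero $\bbZ_6$-flow on $X$ with the same terminal values and the opposite parity.
\end{lem}

\begin{proof}
Consider the spanning subgraph of $\Sigma[X]$ formed by the edges that are nonzero modulo $3$, and take its component that contains the exceptional terminal. If this component were balanced, we could switch it to be positive and sum over its nodes, and the terminal would be $0$ modulo $3$. So it contains a negative circle. Adding $3$ around that circle creates no zero and changes \eqref{E:parity} by an odd multiple of $6$.
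\end{proof}

\subsection{Integral lifts}
We use Tutte's factor theorem \cite{Tutte} in the following form. Let $H$ be a graph, in which loops count twice toward degrees, and let $k$ be an integer function on its nodes. For disjoint node sets $S$ and $T$, call a component $K$ of $H-S-T$ \emph{odd} if $k(K)$ plus the number of edges from $K$ to $T$ is odd. Let $q(S,T)$ be the number of odd components, and put
$$
\theta(S,T):=k(S)-k(T)+\sum_{v\in T}\deg_{H-S}(v)-q(S,T).
$$
Then $\theta(S,T)\equiv k(V(H))\pmod 2$, and $H$ has a spanning subgraph with degree function $k$ if and only if $\theta(S,T)\geq0$ for all $S$ and $T$. (Taking $S=\{v\}$ and $T=\emptyset$ shows that this condition implies $k\geq0$.)

An edge of $\Sigma[X]$ is \emph{wide} if it lies in $\delta(Y)$ for some prime set $Y\subseteq X$. A nowhere-zero integral flow on $X$ is \emph{small} if its absolute values are at most $5$, except that wide edges may also have absolute value $7$. In particular, its terminal values are at most $5$ in absolute value.

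Suppose that some terminals of $X$ are \emph{fixed}, with integer values $b(\epsilon)$ in $[-5,5]$, and that the others are \emph{free}. Put $L:=\sum|b(\epsilon)|$. An \emph{obstacle} is a connected unbalanced set $Y\subsetneq X$ with $d(Y)\leq4$ that either is not prime or contains two fixed terminals with values in $\{1,-1\}$.

\begin{lem}\label{L:lift}
Let $X$ be connected, and let all its proper subsets be thick. Let $\psi$ be a nowhere-zero $\bbZ_6$-flow on $X$ that is congruent to $b$ at the fixed terminals. Let $m$ be the largest number of pairwise disjoint obstacles. Then $X$ has a small flow that is congruent to $\psi$ and equal to $b$ at the fixed terminals, provided that either
\begin{enumerate}[\rm(a)]
\item some terminal is free, $L\leq6$, and $m=0$; or
\item every terminal is fixed, $(\psi,b)$ is even, and $L+2m\leq10$.
\end{enumerate}
\end{lem}

\begin{proof}
We first build a graph $H_0$ in which each edge has the same value at both ends. Keep the negative edges of $\Sigma[X]$. Replace each positive edge, with end values $t$ and $-t$, by a path of two edges with values $t$ and $-t$ through a new \emph{middle node}. In case (a), extend each free terminal to an edge that ends at one new node $z$.

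For an edge $e$ of $H_0$, let $-\alpha_e$ and $\omega_e$ be the least and greatest integers congruent to its value in the interval $[-5,5]$, or in $[-7,7]$ if $e$ comes from a wide edge. Both $\alpha_e$ and $\omega_e$ are at least $1$, and \emph{both are at least $2$ if $e$ comes from a wide edge}. The two edges $e,e'$ at a middle node satisfy $\alpha_{e'}=\omega_e$ and $\omega_{e'}=\alpha_e$.

Form $H$ by taking $(\alpha_e+\omega_e)/6$ copies of each edge $e$. For $v\neq z$, let $b(v)$ be the sum of the fixed values at $v$, and define an integer $k(v)$ by
$$
6k(v)=\sum_{e\ni v}\alpha_e-b(v),
$$
where loops count twice. In case (a), add a large number $N$ of loops at $z$, and choose $k(z)\in\{N,N+1\}$ so that $k(V(H))$ is even. In case (b), $6k(V(H))$ is congruent modulo $12$ to the negative of \eqref{E:parity}, so $k(V(H))$ is again even. If a subgraph with degree function $k$ uses $y_e$ copies of $e$, then the values $-\alpha_e+6y_e$ give the required flow. Since $\theta$ is even, it suffices to show that $6\theta(S,T)>-12$ for all $S$ and $T$.

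If $S\cup T=\emptyset$, then $\theta=0$ because $H$ is connected. If $z\in S\cup T$, then $\theta\geq0$ for large $N$. Assume that neither holds. For a component $K$ of $H-S-T$, the \emph{boundary values} of $K$ are the numbers $-\alpha_e$ for the edges of $H_0$ from $K$ to $S$, the numbers $\omega_e$ for those from $K$ to $T$, and the values of the fixed terminals in $K$. Let $\tau(K)$ be the sum of their absolute values.

In $6\theta+6q$, an edge of $H_0$ contributes $2\alpha_e$ if it lies within $S$, $2\omega_e$ if it lies within $T$, and $0$ if it joins $S$ to $T$. It contributes $\alpha_e$ if it joins a component to $S$, and $\omega_e$ if it joins a component to $T$. The fixed terminals contribute $b(T)-b(S)$. Therefore
\begin{equation}\label{E:theta}
6\theta(S,T)\geq -L+\sum_{K\text{ odd}}\big(\tau(K)-6\big)+\sum_{K\text{ not odd}}\tau(K).
\end{equation}

We claim that if $K$ is odd, $z\notin K$, and $\tau(K)<6$, then $\tau(K)=4$ and $Y:=K\cap X$ is an obstacle. For $v\in K$, let $k'(v)$ be $k(v)$ minus the number of edges of $H$ from $v$ to $T$, and let $\beta(v)$ be the sum of the boundary values at $v$. Then $k'(K)$ is odd, and
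$$
6k'(v)=\sum_{e\ni v,\ e\text{ within }K}\alpha_e-\beta(v).
$$
Summing over $K$ shows that $\tau(K)$ is even, so $\tau(K)\leq4$. If $K$ were bipartite, summing with opposite signs on its two classes would express an odd multiple of $6$ as a signed sum of boundary values. That is impossible, so $K$ contains a circle of odd length. It follows that $Y$ is nonempty, connected, and unbalanced.

If $Y=X$, then $S\cup T$ contains a middle node, whose two edges contribute at least $6$ to $\tau(K)$. Hence $Y\neq X$, and so $d(Y)\geq3$. No free terminal lies in $Y$, because $z\notin K\cup S\cup T$. Thus every edge of $\delta(Y)$ accounts for its own boundary value. Consequently $\tau(K)=4$, $d(Y)\leq4$, and at least two of these values are $\pm1$. If $Y$ is prime, the edges of $\delta(Y)$ that lie within $X$ are wide, so those two values belong to fixed terminals. This proves the claim.

In case (b), \eqref{E:theta} now gives $6\theta\geq-L-2m\geq-10$. In case (a), the component containing $z$ has $\tau\geq1$, because $H$ is connected. So $6\theta\geq-6+(1-6)=-11$.
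\end{proof}

\section{Flows on pieces and regions}

In this section $\Sigma$ is connected and flow-admissible. Following \cite{EH}, we call a minimal nonempty set $P\subsetneq V$ with $d(P)\leq2$ a \emph{piece}. If there are pieces, a \emph{region} is the node set of a component of the graph that remains when all pieces are deleted. Regions are thick, and so are the proper subsets of a piece. If there are no pieces, all proper subsets of $V$ are thick.

Distinct pieces $P$ and $P'$ are disjoint, since $d(P\setm P')+d(P'\setm P)\leq d(P)+d(P')\leq4$. Each piece is connected and bridgeless. Indeed, two nonempty parts of a piece that were joined by at most one edge would have at most four terminals between them, instead of at least six.

\subsection{Balanced pieces}
A balanced piece $P$ has $d(P)=2$, because $\Sigma$ is flow-admissible. Switch so that $\Sigma[P]$ is positive. Then every flow has opposite values at the two terminals of $P$. To \emph{suppress} $P$ is to replace $P$ and $\delta(P)$ by one edge, whose sign is the product of the signs in $\delta(P)$. The result is connected and flow-admissible. We call $\Sigma$ \emph{reduced} if all its pieces are unbalanced. A \emph{reduction} of $\Sigma$ is a reduced signed graph obtained by repeated suppression.

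\begin{lem}\label{L:balanced}
Let $P$ be an all-positive piece, and let $|t|\in\{1,2,3,4,5,7\}$. Then $P$ has a nowhere-zero integral flow with terminal values $t$ and $-t$ and with absolute value at most $5$ on every edge of $\Sigma[P]$.
\end{lem}

\begin{proof}
Let the terminals with values $t$ and $-t$ lie at $u$ and $v$, respectively. First let $|t|\leq5$. Let $D$ be a path from $u$ to $v$ if $t$ is odd, and the union of two edge-disjoint such paths if $t$ is even. Apply Lemma \ref{L:thick} to $P\setm V(D)$ and fill $D$. The condition on the sum holds because $\Sigma[P]$ is positive and the terminal values cancel. The resulting pair $(\psi,b)$ is even. No subset of $P$ is prime or an obstacle, so Lemma \ref{L:lift}(b) applies with $L\leq10$.

For $t=7$, start with the flow for $t=1$. Let $Z$ be the set of nodes that can be reached from $v$ by paths that leave each node through an end with a negative value. If $u\notin Z$, then at least two edges of $\Sigma[P]$ leave $Z$, all with positive outflow. These outflows sum to $1$, which is impossible. So there is such a path from $v$ to $u$, and we send $6$ more units along it. For $t=-7$, negate.
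\end{proof}

\subsection{Unbalanced pieces}
For the rest of this section $\Sigma$ is reduced.

\begin{lem}\label{L:prime}
\begin{enumerate}[\rm(a)]
\item A connected unbalanced subset $Y$ of a region, with $d(Y)\leq4$, is prime.
\item Let $X$ be a piece, or let $X=V$ if there are no pieces. Then $X$ does not contain two disjoint obstacles, whatever terminal values are fixed.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), a set $U\supseteq Y$ with $d(U)\leq2$ contains a piece. That piece is unbalanced and disjoint from $Y$.

In (b), let $Y$ and $Y'$ be disjoint obstacles. A set $U\supseteq Y$ with $d(U)\leq2$ contains either $X$, and hence $Y'$, or a piece that is disjoint from $X$. So $Y$ is prime, and likewise $Y'$ is prime. Then each of them contains two terminals of $X$, although $d(X)\leq2$.
\end{proof}

Thus, on a piece, Lemma \ref{L:lift}(b) applies to every even pair $(\psi,b)$ with $L\leq8$.

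\begin{lem}\label{L:trail}
Let $P$ be a piece whose terminals lie at $u$ and $v$, where $u=v$ is allowed.
\begin{enumerate}[\rm(a)]
\item $\Sigma[P]$ contains an unbalanced closed trail through $u$.
\item $\Sigma[P]$ contains a trail $T$ from $u$ to $v$ such that $T$ is unbalanced, or becomes unbalanced when one edge that joins two of its nodes is added.
\end{enumerate}
\end{lem}

\begin{proof}
Take a negative circle $C$ in $\Sigma[P]$. Since $P$ is connected and bridgeless, there are edge-disjoint paths from any two nodes, equal or not, to $C$. We may assume that they meet $C$ only in their last nodes $x$ and $y$.

For (a), start both paths at $u$. If $x=y$, add all of $C$. Otherwise add the arc of $C$ that makes the closed trail negative.

For (b), start the paths at $u$ and $v$. If $x=y$, adding $C$ gives an unbalanced trail. Otherwise one arc of $C$ completes a trail $T$, and the other arc is an \emph{ear}. By this we mean a path $R$, with distinct endpoints on $T$ and no other node or edge on $T$, such that $T\cup R$ is unbalanced. Suppose that no trail from $u$ to $v$ is unbalanced, and choose $T$ and $R$ with $R$ as short as possible. Switch so that $T$ is positive; then $R$ is negative. We must show that $R$ is a single edge.

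If it is not, let $Z$ be the node set of the component of $\Sigma[P\setm V(T)]$ that contains the interior of $R$. We have $d(Z)\geq3$, and every edge of $\delta(Z)$ goes to $T$. Hence some path $S$ leads from an interior node $z$ of $R$ to a node $w$ of $T$, and has no other node and no edge in $T\cup R$. Fix occurrences on $T$ of $w$ and of the endpoints $x,y$ of $R$, named so that $x$ precedes $y$. Let $R_x$ and $R_y$ be the parts of $R$ between $z$ and $x$ and between $z$ and $y$. They have opposite signs.

If $w$ precedes $x$, replace the part of $T$ from $w$ to $x$ by $S$ and $R_x$. Then $R_y$ is an ear of the new trail. The case where $w$ follows $y$ is symmetric. In the remaining case $w$ lies between $x$ and $y$, inclusively. If $S\cup R_y$ is negative, replace the part of $T$ from $x$ to $w$ by $R_x$ and $S$; then $R_y$ is an ear. Otherwise $S\cup R_x$ is negative, and we replace the part from $w$ to $y$ by $S$ and $R_y$; then $R_x$ is an ear. In each case we have found a shorter ear, a contradiction.
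\end{proof}

\begin{lem}\label{L:piece}
Let $P$ be a piece.
\begin{enumerate}[\rm(a)]
\item If $d(P)=1$, each of $\pm2,\pm4$ is the terminal value of a small flow on $P$.
\item If $d(P)=2$, we may prescribe any of the values $\pm2,\pm4$ at one terminal and either class $\pm2$ modulo $6$ at the other, and some small flow on $P$ meets both prescriptions.
\item If $d(P)=2$, we may prescribe either value $\pm3$ at one terminal and any of the values $\pm1,\pm5$ at the other, and some small flow on $P$ meets both prescriptions.
\item If $d(P)=2$, some small flow on $P$ has both terminal values in $\{\pm1,\pm5\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b), let $D$ be an unbalanced closed trail through the node of the first terminal. Apply Lemma \ref{L:thick} to $P\setm V(D)$, prescribing the second terminal if it lies in that set, and fill $D$. This gives a nowhere-zero $\bbZ_6$-flow on $P$ with any desired nonzero even terminal values. In (a) we make the parity even by Lemma \ref{L:toggle}. In (b) we do so by choosing between the two representatives in $[-5,5]$ of the second terminal value. Now we lift, with $L\leq8$.

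For (c) and (d), take $T$ from Lemma \ref{L:trail}(b) and apply Lemma \ref{L:thick} to $P\setm V(T)$. If $T$ is unbalanced, it can be filled for any odd terminal values. Otherwise switch so that $T$ is positive; then the added edge is negative. Of its two possible values $\pm2$, at least one makes the given values at the nodes of $T$, apart from the two terminals of $P$, sum to a nonzero residue $-s$ modulo $3$. Then $T$ can be filled for any odd terminal values whose residues modulo $3$ are
$$
(0,s),\quad (s,0),\quad\text{or}\quad(-s,-s).
$$
Negation gives $(0,-s)$ and $(-s,0)$ as well.

In either case, every pair of values in (c) occurs modulo $6$. Lemma \ref{L:toggle} makes the parity even, and we lift with $L\leq8$. For (d), take a $\bbZ_6$-flow with both terminal values $\pm1$. Represent the first by $\pm1$, choose the representative of the second to make the parity even, and lift with $L\leq6$.
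\end{proof}

\subsection{Regions}
Let $Y$ be connected, and let $O$ be a set of terminals of $Y$ of even size. An \emph{$O$-join} is a spanning subgraph $J$ of $\Sigma[Y]$ such that $\deg_J(v)$ has the parity of the number of terminals of $O$ at $v$, for every node $v$. Every spanning tree contains one. A component of $J$ is \emph{marked} if it contains a terminal of $O$; every component contains an even number of them. If $J$ is a forest, its unmarked components are single nodes.

\begin{lem}\label{L:join}
Suppose that $O\neq\emptyset$ and that every bridge of $\Sigma[Y]$ has an odd number of terminals of $O$ on each side. Then every node $w\in Y$ lies in a marked component of some $O$-join.
\end{lem}

\begin{proof}
Take an $O$-join $J$ that is a forest, and assume that $w$ is not in a marked component. Every bridge belongs to $J$, so contracting the marked components leaves a connected bridgeless graph. In it, take two edge-disjoint paths from $w$ to a contracted node, and decompose their union into circles. Choose a shortest sequence of these circles in which the first contains $w$, consecutive circles meet, and the last contains a contracted node. Let $Z$ be the union of the sequence. Only the last circle contains contracted nodes, so each of those has degree $2$ in $Z$.

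In each marked component met by $Z$, delete from $J$ the path between the two nodes $x$ and $y$ at which $Z$ is attached. Then add the edges of $Z$. The result is an $O$-join in which $w$ is connected to one such node $x$. If $x=y$, the old marked component of $x$ is intact. If not, the subtree that contains $x$ after the deletion was left by exactly one edge of $J$, so it contains an odd number of terminals of $O$. Either way, $w$ is now in a marked component.
\end{proof}

The next lemma shows that a single even terminal makes all the odd terminals flexible.

\begin{lem}\label{L:fed}
Let $Y$ be thick and connected, and suppose that some terminal of $Y$ is not in $O$. Then $O$ can be partitioned into pairs with the following property. For every $O_0\subseteq O$ that contains at most one terminal of each pair, $Y$ has a nowhere-zero $\bbZ_6$-flow whose terminal values are $3$ on $O_0$, $\pm1$ on $O\setm O_0$, and even outside $O$.
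\end{lem}

\begin{proof}
We use induction on $|Y|$. If $O=\emptyset$, this is Lemma \ref{L:thick}. If some bridge of $\Sigma[Y]$ has an even number of terminals of $O$ on each side, apply the induction hypothesis to both sides, with the ends of the bridge as terminals outside $O$. After one of the two flows is negated, if necessary, they fit together on the bridge.

Otherwise let $\epsilon\notin O$ be a terminal, at the node $w$. By Lemma \ref{L:join}, $w$ lies in a marked component $D$ of an $O$-join. Each component of $\Sigma[Y\setm V(D)]$ contains an even number of terminals of $O$. It also has an edge to $D$, which gives it a terminal outside $O$. Pair the terminals of $O$ in these components by induction, and pair those in $D$ arbitrarily.

Given $O_0$, take the flows on these components that the induction supplies. Give the terminals of $Y$ in $D$ values of the required kinds. One of them, $\epsilon'$, lies in $O\setm O_0$. The residues of $\epsilon$ and $\epsilon'$ modulo $3$ can be chosen independently in $\{1,-1\}$, so any signed sum of the two can be given any residue. Hence we can choose them so that $D$ can be filled.
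\end{proof}

\begin{lem}\label{L:unfed}
Let $Y$ be thick and connected, with $d(Y)$ even. Then $Y$ has a nowhere-zero $\bbZ_6$-flow whose terminal values are all odd. Moreover, the terminals can be paired so that any one terminal value can be changed to any odd value, while the flow stays nowhere zero and no other terminal value changes except that of its partner.
\end{lem}

\begin{proof}
Let $O$ be the set of all terminals, and let $J$ be an $O$-join that is a forest. Apply Lemma \ref{L:thick} to the set of nodes outside the marked components. Give the value $\pm2$ to the edges between marked components, and fill each marked component, choosing its odd terminal values to satisfy the condition on the sum. Now $J$ decomposes into edge-disjoint paths, possibly of length zero, that pair the terminals. Sending $\pm2$ along one of them, in through one terminal and out through the other, keeps all its values odd.
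\end{proof}

\section{Flows on signed graphs}\label{sg}

\begin{thm}\label{T:main}
Let $\Sigma$ be a connected, flow-admissible signed graph.
\begin{enumerate}[\rm(a)]
\item $\Sigma$ has an integral flow whose absolute values all lie in $\{1,2,3,4,5,7\}$.
\item If $\Sigma$ is reduced, the flow can be chosen so that every edge of absolute value $7$ lies in $\delta(Y)$ for some prime set $Y$.
\item If some reduction of $\Sigma$ has no prime set, then $\phi_\Sigma(6)>0$.
\end{enumerate}
\end{thm}

Part (a) holds for disconnected signed graphs too, component by component.

\begin{proof}
Parts (a) and (c) follow from (b) by Lemma \ref{L:balanced}. So let $\Sigma$ be reduced. We must find a small flow on $V$. If there are no pieces, lift the flow of Theorem \ref{T:z6} by Lemmas \ref{L:lift}(b) and \ref{L:prime}(b). Otherwise let $Q$ be the graph whose nodes are the pieces and regions and whose edges are the edges of $\Sigma$ between different parts. It is connected and loopless. Its pieces have degree at most $2$, and no two of its regions are adjacent.

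Suppose first that $Q$ is a circle of pieces. If its length is even, give its edges the absolute values $3$ and $1$ alternately. If its length is odd, choose a flow on one piece by Lemma \ref{L:piece}(d), and give the remaining edges of $Q$ the absolute values $3,1,3,\ldots,1,3$. Lemma \ref{L:piece}(c) completes the flow. From now on we may assume that every circle of $Q$ contains a region.

\emph{The even edges.} Choose a forest in $Q$ whose degree at every node has the same parity as the degree in $Q$; every spanning tree contains one. Add to it a maximal family of node-disjoint circles that avoid all nodes incident with its edges, and call the resulting edge set $F$. Then:
\begin{enumerate}[(i)]
\item each component of $F$ is a tree or a circle;
\item all degrees in $Q\setm F$ are even; and
\item every circle of $Q$ contains a node incident with $F$.
\end{enumerate}
The edges of $F$ will receive even values, and the other edges of $Q$ will receive odd values. By (ii), a piece has all its edges in $F$, or else has two edges, neither of them in $F$. Call a region \emph{fed} if it is incident with $F$.

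\emph{The modular flows.} At every node of $Q$ we pair the ends of the edges outside $F$. There is only one way to do this at a piece. At a fed region we use Lemma \ref{L:fed}, and at an unfed region we use Lemma \ref{L:unfed}. These pairings decompose $Q\setm F$ into closed trails, each of which we direct. By (iii), every one of these trails passes through a fed region.

We label the edges of the trails \emph{zero} or \emph{nonzero}, proceeding in order along each trail.
\begin{itemize}
\item An edge that leaves a fed region is nonzero.
\item An edge that leaves a piece has the label opposite to that of the edge that entered it.
\item When a trail enters an unfed region, we use Lemma \ref{L:unfed} to give the entering terminal the value $3$ if its label is zero, and the value $1$ otherwise. The edge by which the trail leaves is labelled zero exactly when its value is then $3$.
\end{itemize}
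Adjustments for different pairs at an unfed region do not interfere with one another. At a fed region, each pair has at most one zero label, so Lemma \ref{L:fed} supplies a flow that agrees with the labels. Every region now has a nowhere-zero $\bbZ_6$-flow that is even on $F$, is $3$ on the zero edges, and is $\pm1$ on the nonzero edges. Every piece not incident with $F$ has one edge with each label.

\emph{The lifts.} Suppose that at most two terminals of a region are fixed, with even values and $L\leq6$. Some terminal is free, because the region is thick, and there are no obstacles, by Lemma \ref{L:prime}(a). So Lemma \ref{L:lift}(a) lifts its $\bbZ_6$-flow. We lift the unfed regions with all terminals free.

In each component of $F$ choose an edge $e_0$. If the component is a circle, choose $e_0$ incident with a region $R_0$. Give $e_0$ absolute value $2$, with the sign chosen to agree with the $\bbZ_6$-flow of the region at its end, if there is one. Now treat the nodes of the component one at a time. In a tree, move away from $e_0$ in both directions. In a circle, start at the piece incident with $e_0$ and go around, ending at $R_0$.

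When its turn comes, each node has exactly one edge with an assigned integer value, which is $\pm2$ or $\pm4$. The only exception is $R_0$, which has two, with $L\leq2+4$. At a region we lift, with these terminals fixed and the others free. At a piece we use Lemma \ref{L:piece}(a) or (b). If the piece has a second edge and that edge leads to a region, we prescribe on it the class modulo $6$ that the region requires.

Finally, give each edge outside $F$ that joins two pieces the absolute value $3$ if it is labelled zero, and $1$ otherwise. Each remaining piece now has the value $\pm3$ at one terminal and a value in $\{\pm1,\pm5\}$ at the other. Lemma \ref{L:piece}(c) gives it a small flow. Together, the flows on the parts form a small flow on $V$.
\end{proof}

Part (c) has a consequence that can be stated without reductions.

\begin{cor}\label{C:six}
Let $\Sigma$ be connected and flow-admissible. Suppose that whenever $X$ is connected, $d(X)\in\{3,4\}$, and both $X$ and $V\setm X$ are unbalanced, the set $X$ contains an unbalanced set $Z$ with $d(Z)\leq2$. Then $\Sigma$ has a nowhere-zero $6$-flow.
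\end{cor}

\begin{proof}
The hypothesis excludes prime sets, so we need only show that it survives the suppression of a balanced piece $P$. Let $e$ be the new edge, and let $X'$ be a set of the stated kind in the new graph. Put $X:=X'\cup P$ if both ends of $e$ lie in $X'$, and $X:=X'$ otherwise. Then $X$ is a set of the stated kind in $\Sigma$, so it contains an unbalanced set $Z$ with $d(Z)\leq2$.

A negative circle in $Z$ either avoids $P$ or passes through it by both edges of $\delta(P)$. So $Z\setm P$ is unbalanced in the new graph. If $e$ leaves $Z\setm P$, then a path through $P$ between the ends of $e$ contains an edge of $\delta(Z)$. So at most two edges leave $Z\setm P$ in the new graph.
\end{proof}

The hypothesis holds vacuously when no cut of three or four edges separates two negative circles. Thus the corollary contains Nurse's theorem \cite{Nurse}, as well as the case of signed graphs without two disjoint negative circles \cite{LLSSZ}. It also applies to graphs with arbitrarily many small cuts between unbalanced parts.

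\begin{exam}\label{X:necklace}
Take a cubic signed graph in which every negative edge is a loop or is parallel to a positive edge. Every unbalanced set contains a negative loop or a negative digon, so Corollary \ref{C:six} applies.

Here the number $6$ cannot be lowered \cite{MS,SS}. If the edges of a negative digon carry $x$ and $y$, its two outgoing edges have absolute values $|x+y|$ and $|x-y|$. These are different and have the same parity. Hence, in a circular necklace of an odd number $n\geq3$ of negative digons, the connecting edges take at least three absolute values of one parity. One of them is at least $5$.
\end{exam}

\begin{exam}
The smallest prime sets show why the value $7$ enters our proof. An all-negative triangle has a nowhere-zero $\bbZ_6$-flow with terminal values $(1,1,2)$ and edge values $3,2,2$. If the integer terminal values are $(1,1,2)$, the edge opposite the third terminal is forced to be $0$. With the congruent terminal values $(7,1,2)$, the edges carry $-3$, $-4$, and $2$. The terminal values $(-5,1,2)$ would also serve, but the rest of the graph need not be able to supply them for all such sets at once.
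\end{exam}

By Theorem \ref{T:main}(c), every reduction of a counterexample to Bouchet's conjecture has a prime set. The proof of Lemma \ref{L:lift} uses a wide edge only when the cut around a prime set has the values $(\pm1,\pm1,\pm2)$ or $(\pm1,\pm1,\pm1,\pm1)$ modulo $6$, with the wrong parity.

\begin{prob}
Can the modular flows in Lemmas \ref{L:thick}, \ref{L:fed}, and \ref{L:unfed} be chosen so that these two configurations never obstruct the lifting?
\end{prob}

\begin{prob}
Can the value $6$, which Theorem \ref{T:main} leaves unused, be traded for the value $7$, so that $\phi_\Sigma(7)>0$ for every flow-admissible $\Sigma$?
\end{prob}

\end{document}
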